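\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thmI}{Theorem I}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\OR}{\operatorname{OR}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\U}{\mathcal{U}}

\title[Least addresses and Assouad--Nagata dimension]{Least addresses and orders on spaces of finite Assouad--Nagata dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erschler and Mitrofanov proved that a metric space of Assouad--Nagata dimension $m$ has a total order with at most logarithmic order ratio function and with order breakpoint at most $2m+2$. We give a short direct proof. An address of a point is an increasing chain of sets containing it, one from the cover at each scale. Sorting the points by their lexicographically least addresses gives the required order.
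\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a total order on a metric space $(M,d)$ with at least two points. A finite set $X\subset M$, listed as $x_1<_T\dots<_T x_s$, determines a path whose \emph{steps} are the pairs $(x_i,x_{i+1})$. Write $l_T(X)$ for the length of this path and $l_{\opt}(X)$ for the length of a shortest path through $X$. The \emph{order ratio function}
\[
\OR_{M,T}(k)=\sup_{2\le \#X\le k+1}\frac{l_T(X)}{l_{\opt}(X)}
\]
measures what a travelling salesman loses by always following $T$. No step is longer than $l_{\opt}(X)$, so $\OR_{M,T}(k)\le k$. The \emph{order breakpoint} $\Br(M,T)$ is the least $k$ for which this inequality is strict.

An increasing sequence $x_1<_T\dots<_T x_s$ with $s\ge3$ is also called a \emph{snake}. Its \emph{width} is the largest distance between two terms whose indices have the same parity. Its \emph{elongation} is its diameter divided by its width.

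Platzman and Bartholdi \cite{PB} obtained a logarithmic bound in the plane from a space-filling curve. Jia, Lin, Noubir, Rajaraman and Sundaram \cite{Jia} treated finite metric spaces with sparse partitions, among them doubling spaces. Erschler and Mitrofanov adapted that method to prove the following statement \cite[Theorem I]{EM}.

\begin{thmI}[see Theorem \ref{thm:main} for explicit constants]
Suppose that $M$ has Assouad--Nagata dimension at most $m$, with control function $Kr$. There are an order $T$ on $M$ and constants $C,C'$, depending only on $m$ and $K$, such that
\begin{enumerate}
\item $\OR_{M,T}(k)\le C\ln k$ for every $k\ge2$;
\item $\Br(M,T)\le 2m+2$, and every snake on $2m+3$ points has elongation at most $C'$.
\end{enumerate}
\end{thmI}

The proof in \cite{EM} first reduces to finite spaces by the compactness theorem of logic. It then rebuilds the given partitions, from small scales to large, until they are nested, keeping track of diameters and multiplicities through the induction. A further lemma supplies an order in which the nested sets are convex. Finally, the tour is estimated scale by scale, and the breakpoint is obtained from its characterisation by snakes. The reduction, the ordering lemma and the characterisation come from \cite{EM1}.

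Here we work in $M$ itself, let the covers overlap, and never adjust one cover to another. Their members serve as digits: an \emph{address} of a point is an increasing chain of sets containing it, one at each scale. A point may have many addresses, and we sort the points by the least one. A single exchange then replaces the construction of nested partitions. If two least addresses share a digit, they share all higher digits, since otherwise one of them could be improved by copying from the other (Lemma \ref{lem:convex}). This gives a bound on the number of long steps (Lemma \ref{lem:steps}), and all the assertions of the theorem follow from that bound.

The closest earlier construction we know is due to Mitrofanov \cite[Section 4]{Mit}, who proved a topological counterpart of the bound on snakes for compact spaces of finite covering dimension. He too codes points by chains of sets from covers and compares the chains lexicographically. He assigns a parent to each set and finds the chains by K\H{o}nig's lemma. In our argument minimality replaces both steps, and a base point allows the chains to run through all scales of an unbounded space.

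Choosing least representatives is an old device. It appears as the first visit of a space-filling curve in \cite{PB}, as least binary expansions in \cite[Section 3.3]{EM}, and as shortlex normal forms in group theory \cite{Ep}, where the same kind of exchange is standard. Counting long steps by counting convex pieces is taken from \cite[Lemma 4.7]{EM}, which builds on \cite{Jia}. The proof below is self-contained and quotes no result from these works.

\section{Preliminaries}

We write $B(x,r)$ for the closed ball of radius $r$ about $x$.

\begin{definition}\label{def:AN}
Let $m\ge0$ be an integer and let $K\ge1$. The space $M$ has \emph{Assouad--Nagata dimension at most $m$, with control function $Kr$}, if for every $r>0$ it has a cover by sets of diameter at most $Kr$ such that one of the following holds:
\begin{enumerate}
\item[(i)] each ball of radius $r$ lies in some member, and each point belongs to at most $m+1$ members;
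\item[(ii)] each ball of radius $r$ meets at most $m+1$ members.
\end{enumerate}
\end{definition}

Both conventions are used in \cite[Definitions 4.1 and 4.2]{EM}, the second with partitions, and we allow either. The usual shrinking or thickening of sets gives the two conditions at once.

\begin{lemma}\label{lem:covers}
Let $M$ be as in Definition \ref{def:AN} and put $\lambda=2K+3$. For every $j\in\mathbb Z$ there is a cover $\U_j$ of $M$ such that
\begin{enumerate}
\item[(a)] every member has diameter at most $\lambda^{j+1}-\lambda^j$;
\item[(b)] every ball of radius $\lambda^j$ lies in some member and meets at most $m+1$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=\lambda^j$ and take the given cover at scale $2r$.

In case (i), replace each member $A$ by $A'=\{x: B(x,r)\subset A\}$. If $B(z,2r)\subset A$, then $B(z,r)\subset A'$. If $B(z,r)$ meets $A'$, then $z\in A$.

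In case (ii), replace $A$ by $A'=\bigcup_{x\in A}B(x,r)$. If $z\in A$, then $B(z,r)\subset A'$. If $B(z,r)$ meets $A'$, then $B(z,2r)$ meets $A$.

In both cases (b) follows, and the diameters are at most $(2K+2)r=(\lambda-1)r$.
\end{proof}

\section{Ordering a space of finite Assouad--Nagata dimension}

\begin{thm}\label{thm:main}
Let $M$ be as in Definition \ref{def:AN} and put $\lambda=2K+3$. There is an order $T$ on $M$ such that
\begin{enumerate}
\item $\OR_{M,T}(k)\le 4(m+1)\lambda^2\ln k$ for every $k\ge2$;
\item $\OR_{M,T}(2m+2)\le 2m+2-\frac1{\lambda^2+1}$, so that $\Br(M,T)\le2m+2$, and every snake on $2m+3$ points has elongation at most $\lambda^2+2$.
\end{enumerate}
\end{thm}

\subsection{Addresses}
Fix the covers of Lemma \ref{lem:covers} and a point $o\in M$. For each $j$ choose $O_j\in\U_j$ containing $B(o,\lambda^j)$, and give $\U_j$ any total order in which $O_j$ comes first. The sets $O_j$ play the part of leading zeros.

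\begin{definition}
An \emph{address} of $x\in M$ is a chain
\[
\dots\subset A_{-1}\subset A_0\subset A_1\subset\cdots,\qquad x\in A_j\in\U_j\quad(j\in\mathbb Z),
\]
with $A_j=O_j$ for all large $j$. We call $A_j$ its $j$-th \emph{digit}. Addresses, of the same point or of different points, are ordered lexicographically: we compare their digits at the largest index where they differ.
\end{definition}

\begin{lemma}\label{lem:least}
Every point $x$ has a least address $a(x)=(a_j(x))_{j\in\mathbb Z}$.
\end{lemma}

\begin{proof}
Choose $n$ with $d(x,o)\le\lambda^n$. For $j>n$ put $c_j=o$ and $A_j=O_j$. For $j\le n$ put $c_j=x$ and take $A_j\in\U_j$ containing $B(x,\lambda^j)$. Since $d(c_j,c_{j+1})\le\lambda^j$ for all $j$, property (a) gives
\[
A_j\subset B(c_j,\lambda^{j+1}-\lambda^j)\subset B(c_{j+1},\lambda^{j+1})\subset A_{j+1}.
\]
So $(A_j)$ is an address of $x$.

Now minimise digit by digit. Put $a_j=O_j$ for $j>n$. For $j=n,n-1,\dots$ in turn, let $a_j$ be the smallest $j$-th digit among the addresses of $x$ whose higher digits are $a_{j+1},a_{j+2},\dots$. Such addresses exist by the preceding stage, and by (b) only finitely many members of $\U_j$ contain $x$.

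Each pair $a_j,a_{j+1}$ occurs in an address of $x$, so $(a_j)$ is itself an address of $x$. At the largest index $j$ where it differs from another address of $x$, it has the smaller digit: by construction if $j\le n$, and because $O_j$ comes first if $j>n$.
\end{proof}

By (a), the digits of an address have only one common point, so $x\mapsto a(x)$ is injective. We define the order $T$ by
\[
x<_Ty\quad\Longleftrightarrow\quad a(x)<a(y).
\]

\begin{lemma}\label{lem:convex}
If $x<_Ty<_Tz$ and $a_j(x)=a_j(z)$, then $a_j(y)=a_j(x)$.
\end{lemma}

\begin{proof}
Call $h(w)=(a_i(w))_{i\ge j}$ the \emph{head} of a point $w$. In the lexicographic order we have $h(x)\le h(y)\le h(z)$. Replace the digits of $a(z)$ of index at least $j$ by those of $a(x)$. The $j$-th digit does not change, so the result is still an increasing chain of sets containing $z$, and hence an address of $z$. Minimality of $a(z)$ gives $h(z)\le h(x)$. The three heads are therefore equal.
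\end{proof}

\begin{lemma}\label{lem:steps}
If a nonempty finite set $X$ is covered by $n$ balls of radius $r>0$, then fewer than $(m+1)n$ of its steps are longer than $\lambda^2r$.
\end{lemma}

\begin{proof}
Choose $j$ with $\lambda^{j-1}<r\le\lambda^j$. By (b), the digit $a_j$ takes at most $(m+1)n$ values on $X$. By Lemma \ref{lem:convex}, as we run through $X$ in the order $T$, it never returns to a value that it has left. So it changes at fewer than $(m+1)n$ steps. Every other step has both ends in one member of $\U_j$, and has length at most $\lambda^{j+1}<\lambda^2r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For a finite set $X$ with at least two points, put $L=l_{\opt}(X)$ and fix a shortest path through $X$. Let $t(x)\in[0,L]$ be the position of $x\in X$ along this path, so that
\begin{equation}\label{eq:t}
d(x,y)\le|t(x)-t(y)|\le L\qquad(x,y\in X).
\end{equation}

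\smallskip
\noindent\emph{The logarithmic bound.}
Let $\#X\le k+1$. List the lengths of the steps as $s_1\ge s_2\ge\cdots$, padded with zeros. Cutting $[0,L]$ into $n$ equal intervals and using \eqref{eq:t}, we cover $X$ by $n$ balls of radius $L/n$. Lemma \ref{lem:steps} gives
\[
s_{(m+1)n}\le\lambda^2L/n\qquad(n\ge1).
\]
Bound each of the first $m$ terms by $L$, and group the others into consecutive blocks of $m+1$ terms. The $n$-th block starts with $s_{(m+1)n}$. For $k\ge2$ we obtain
\[
\frac{l_T(X)}{L}\le m+(m+1)\lambda^2\sum_{n=1}^k\frac1n\le(m+1)\lambda^2(2+\ln k)\le4(m+1)\lambda^2\ln k .
\]

\smallskip
\noindent\emph{Snakes.}
A snake on $2m+3$ points of width $b$ has $2m+2$ steps and is covered by two balls of radius $b$. By Lemma \ref{lem:steps}, one of its steps has length at most $\lambda^2b$. This step joins an odd term to an even term, so the diameter of the snake is at most $b+\lambda^2b+b$.

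\smallskip
\noindent\emph{The breakpoint.}
Put $\varepsilon=1/(\lambda^2+1)$. If $\#X\le2m+2$, then $l_T(X)\le(2m+1)L$. If $\#X=2m+3$, it suffices to find one step of length at most $(1-\varepsilon)L$, since the other $2m+1$ steps have length at most $L$.

Suppose that some $x\in X$ has $\varepsilon L\le t(x)\le(1-\varepsilon)L$. By \eqref{eq:t}, every point of $X$ is within $(1-\varepsilon)L$ of $x$, so any step with an end at $x$ will do. If there is no such $x$, then $X$ is covered by the two balls of radius $\varepsilon L$ about the ends of the shortest path. Lemma \ref{lem:steps} then provides a step of length at most $\lambda^2\varepsilon L=(1-\varepsilon)L$. Hence $\OR_{M,T}(2m+2)\le2m+2-\varepsilon$. \qed

\end{document}
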